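# Diffusion limits of fractional slow/fast systems: quenched convergence, small Hurst parameters and feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a fractional Brownian motion with Hurst parameter $H$. Hairer and Li proved that the flow of
$$dX^\varepsilon=\varepsilon^{\frac12-H}F(X^\varepsilon,Y_{t/\varepsilon})\,dB+F_0(X^\varepsilon,Y_{t/\varepsilon})\,dt$$
converges in law to that of a Kunita-type SDE if $H>\frac13$ and $Y$ is an autonomous Markov process with a spectral gap. We show that this convergence holds for almost every fixed realisation of $Y$, which answers a question of theirs. The process $Y$ need not be Markov or mixing, and every $H\in(0,1)$ is allowed. For $H\le\frac14$ the noise is mollified at a relative scale $\delta\ge\varepsilon^a$ with $a(1-4H)<1$, and this range of $a$ is optimal. We also obtain, for all $H>\frac14$, the diffusion limit when the slow variable feeds back into an elliptic fast diffusion on a compact manifold. The feedback creates an additional drift.

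## 1 Introduction

A particle driven by a fractional Brownian motion (fBm) with $H\neq\frac12$ has memory and does not spread diffusively. Hairer and Li [HL22] discovered that both features disappear when the noise acts through a rapidly changing medium. They considered the equation on $\mathbb R^d$
$$dX^\varepsilon=\varepsilon^{\frac12-H}F_k(X^\varepsilon,Y_{t/\varepsilon})\,dB_k+F_0(X^\varepsilon,Y_{t/\varepsilon})\,dt, \tag{1.1}$$
with summation over $k=1,\dots,m$ and with $F_k$ centred if $H>\frac12$, and showed that its flow has a Markovian limit. Their theorem has three restrictions, each of which they point out.

1. The convergence is annealed: it uses the randomness of both $B$ and $Y$. They ask whether it holds for almost every fixed $Y$.
2. It requires $H>\frac13$. They expect $H\in(\frac14,\frac13]$ to be within reach, whereas for $H\le\frac14$ the equation has no canonical solution.
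3. The slow variable may not influence the fast one.

This article addresses all three.

### 1.1 The model

Let $B$ be a two-sided fBm in $\mathbb R^m$. Fix a Schwartz function $\phi$ of integral one and put
$$B^\delta=\delta^{-1}\phi(\cdot/\delta)*B,\qquad R_\delta(t)=\mathbf E\,\dot B_1^\delta(0)\dot B_1^\delta(t).$$
In our first model, $Y$ is a stationary process independent of $B$, with state space $\mathcal Y$ and one-time law $\mu$. As in [HL22], we approach (1.1) through the random ODE
$$\dot X=\varepsilon^{\frac12-H}F_k(X,Y_{t/\varepsilon})\,\dot B_k^{\varepsilon\delta}+F_0(X,Y_{t/\varepsilon}), \tag{1.2}$$
whose flow we denote by $\psi^{\varepsilon,\delta}_{s,t}(x)$. Flows carry the topology of locally uniform convergence in $(s,t,x)$.

For $H>\frac14$, every pair $(\varepsilon,\delta)\in(0,1]^2$ is called *admissible*. For $H\le\frac14$, we fix $a>0$ with $a(1-4H)<1$ and call such a pair admissible if $\delta\ge\varepsilon^a$.

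Our second model has feedback. On the fast timescale it reads
$$dx=\sqrt\varepsilon\,F_k(x,y)\,dB_k+\varepsilon F_0(x,y)\,dt,\qquad dy=V_0(x,y)\,dt+V_j(x,y)\circ d\hat W_j, \tag{1.3}$$
where $\hat W$ is a Wiener process independent of $B$. For $H>\frac14$ we solve it as a rough differential equation (RDE), which amounts to replacing $B$ by $B^\delta$ and sending $\delta\to0$. By self-similarity, $X^\varepsilon_t=x_{t/\varepsilon}$ obeys an equation of the form (1.1).

We write $-\mathcal L_x=V_0+\frac12\sum_jV_j^2$ for the generator of $y$ with $x$ frozen and $\mu_x$ for its invariant measure. A bar denotes the average in $y$ with respect to $\mu$ or $\mu_x$.

### 1.2 The main results

**Definition 1.1.** For functions $f,g$ on $\mathcal Y$, the Green–Kubo form is
$$\Sigma(f,g)=\lim_{L\to\infty}\lim_{\delta\to0}\int_0^L\Big(1-\frac tL\Big)R_\delta(t)\,\mathbf E\big(f(Y_0)g(Y_t)\big)\,dt, \tag{1.4}$$
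and $\Sigma_{ij}(x,\bar x)=\sum_{k\ge1}\Sigma\big(F_k^i(x,\cdot),F_k^j(\bar x,\cdot)\big)$. For a Markov semigroup $P_t=e^{-t\mathcal L}$ we set $\mathcal L^0=1$ and, for $H\ne\frac12$,
$$\mathcal L^{1-2H}=\frac1{\Gamma(2H-1)}\int_0^\infty t^{2H-2}\big(P_t-\mathbf 1_{H<1/2}\big)\,dt.$$
When $H>\frac12$ this operator is applied only to centred functions.

The existence of (1.4) is part of our result. The hypotheses are stated in Section 2. Besides regularity and decay in $x$ and moment bounds, they ask that $Y$ be ergodic, that $t\mapsto F_k(x,Y_t)$ have a little regularity if $H<\frac12$, and that its integral grow more slowly than $t^{3/2-H}$ if $H>\frac12$.

**Theorem A.** *Let $H\in(0,1)$ and let Assumptions 2.1 and 2.2 hold. For almost every realisation of $Y$, the following statements hold with respect to the law of $B$ alone.*

1. *If $H>\frac14$, then for every $\varepsilon$ the flow $\psi^{\varepsilon,\delta}$ converges in probability as $\delta\to0$. We take the limit $\psi^{\varepsilon,0}$ as the flow of (1.1).*
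2. *As $(\varepsilon,\delta)\to(0,0)$ through admissible pairs, with $\delta=0$ also allowed if $H>\frac14$, the flow $\psi^{\varepsilon,\delta}$ converges in law to that of the Itô equation*
$$dX=W(X,dt)+G(X)\,dt+\bar F_0(X)\,dt. \tag{1.5}$$
*Here $G_i(x)=\sum_j\partial_{\bar x_j}\Sigma_{ji}(x,\bar x)|_{\bar x=x}$, and $W$ is the centred Gaussian field with*
$$\mathbf E\,W_i(x,t)W_j(\bar x,s)=(s\wedge t)\big(\Sigma_{ij}(x,\bar x)+\Sigma_{ji}(\bar x,x)\big).$$

Our hypotheses are weaker than those of [HL22], and the limits agree (Proposition 2.4). Their convergence theorem is therefore recovered by integrating over $Y$.

**Remark 1.2.** The range of $a$ cannot be enlarged. Let $H<\frac14$, let $F_0=0$, and let the $F_k$ be independent of $y$. Then $\Sigma=0$ and the solutions of (1.5) are constant. For $\delta=\varepsilon^{1/(1-4H)}$ and $\eta=\varepsilon\delta$, however, (1.2) becomes $\dot X=\eta^{1/4-H}F_k(X)\dot B_k^\eta$. By [Hai25, Thm 1.2], its solutions converge to a diffusion driven by Wiener processes along the Lie brackets $[F_k,F_l]$.

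**Theorem B.** *Let $H\in(\frac14,1)$ and let Assumption 2.3 hold. For almost every realisation of $B$ and every initial condition, the process $X^\varepsilon_t=x_{t/\varepsilon}$ given by (1.3) converges in law in $\mathcal C([0,T],\mathbb R^d)$ to the diffusion with generator*
$$\mathcal Ag(x)=\frac{\Gamma(2H+1)}2\sum_{k\ge1}\int F_k(x,y)\cdot\nabla_x\Big(\mathcal L_x^{1-2H}(F_k\cdot\nabla g)\Big)(x,y)\,\mu_x(dy)+\bar F_0(x)\cdot\nabla g(x). \tag{1.6}$$
*In particular, the same convergence holds under the joint law of $(B,\hat W)$.*

**Remark 1.3.** The gradient in (1.6) also acts on $\mathcal L_x^{1-2H}$, and this produces a drift that is absent without feedback. For example, let $d=m=1$, let $\mathcal Y$ be the circle, and take $\mathcal L_x=-\tau(x)\partial_y^2$, $F_1=\sqrt2\cos y$ and $F_0=0$. Then
$$\mathcal Ag=\tfrac12\Gamma(2H+1)\,(\tau^{1-2H}g')'.$$
Although $F_1$ does not depend on $x$, the particle drifts towards regions where the medium is fast if $H<\frac12$, and towards regions where it is slow if $H>\frac12$.

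**Remark 1.4.** Theorem B concerns one-point motions. We make no claim about flows in the presence of feedback, nor about feedback with $H\le\frac14$.

To the best of our knowledge, none of the three restrictions had been lifted before. Feedback is allowed in the averaging theorem of [HL20], which treats $H>\frac12$ without the factor $\varepsilon^{1/2-H}$. The fluctuations around that limit were found in [LPSY25], in the annealed sense, without feedback, and under the mixing hypotheses of [HL22]. Rough limit theorems for functionals of Gaussian processes appear in [GL20, EKP26], and a quenched rough invariance principle for random walks among random conductances in [BBOS26].

### 1.3 Heuristics and outline

Each proof freezes one of the two sources of randomness.

With $Y$ frozen, the driver of (1.2) is Gaussian. Its covariance and mean area over a time interval $I$ are governed by a single quadratic functional of $Y$. This functional is additive in $I$ up to an error of order $|I|^\sigma$ with $\sigma<1$. Birkhoff's theorem then suffices, much as in almost additive ergodic theorems [Der83], and it replaces the cumulant expansions and martingale approximations of [HL22].

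The threshold for $\delta$ can be guessed by counting. There are $(\varepsilon\delta)^{-1}$ steps at the mollification scale, each sweeping an area of variance $\varepsilon^2\delta^{4H}$. These areas are negligible when $\varepsilon\delta^{4H-1}\to0$.

With feedback, $Y$ cannot be frozen, so we freeze $B$. The pair $(x,y)$ becomes a time-inhomogeneous Markov process, to which we apply the perturbed test function method [PSV77, EK86]. The correctors are stationary functionals of the future of $B$, similar to those used for parabolic equations with coefficients random in time [KP02].

Section 2 lists the assumptions. Section 3 reduces Theorem A to the convergence of a rough path with values in a space of vector fields. This reduction is taken from [KM17, HL22]. Tightness is proved in Section 4, the limit is identified in Section 5, and Section 6 proves Theorem B.

## 2 Precise assumptions

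**Convention.** We fix $T\ge1$. Constants implicit in $\lesssim$ are deterministic and independent of $\varepsilon$ and $\delta$. The letter $c$ denotes a positive constant that may change from line to line. We write $\mathbf E_B$ for integration over $B$ only, and similarly $\mathbf E_{\hat W}$.

### 2.1 Assumptions on the fast variable and the coefficients

**Assumption 2.1.** One has $Y_t=Y_0\circ\theta_t$ for a measurable, measure-preserving, ergodic flow $(\theta_t)_{t\in\mathbb R}$.

For compactly supported $u\in L^2(\mathbb R)$, let
$$\|u\|_0^2=c_H\int|\hat u(\omega)|^2|\omega|^{1-2H}d\omega$$
be the (possibly infinite) variance of the Wiener integral $\int u\,dB_1$. Equivalently,
$$\|u\|_0^2=\begin{cases}\frac12H(1-2H)\iint|u(t)-u(s)|^2|t-s|^{2H-2}\,ds\,dt,&H<\frac12,\\[2pt] \int u(t)^2\,dt,&H=\frac12,\\[2pt] H(2H-1)\iint u(s)u(t)|t-s|^{2H-2}\,ds\,dt,&H>\frac12.\end{cases} \tag{2.1}$$
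For $f\colon\mathcal Y\to\mathbb R$ and an interval $I$, write $f_I(t)=f(Y_t)\mathbf 1_I(t)$ and $S_t(f)=\int_0^tf(Y_s)\,ds$. Fix $p<\infty$ and, if $H>\frac12$, an exponent $\gamma\in[\frac12,\frac32-H)$. Let $E$ be the space of functions for which the following norm is finite:
$$\|f\|_E=\|f\|_{L^p(\mu)}+\begin{cases}\sup_{0<t\le1}t^{-H}\big\|\,\|f_{[0,t]}\|_0\big\|_{L^p},&H<\frac12,\\ 0,&H=\frac12,\\ \sup_{t\ge1}t^{-\gamma}\|S_t(f)\|_{L^p},&H>\frac12.\end{cases}$$
For $H>\frac12$, elements of $E$ are necessarily centred. Finally, set
$$H_\star=H\wedge\tfrac12\quad\text{if }H>\tfrac14,\qquad H_\star=\frac{1/2+aH}{1+a}\quad\text{if }H\le\tfrac14.$$
The condition $a(1-4H)<1$ says exactly that $H_\star>\frac14$.

**Assumption 2.2.** The components of $x\mapsto F_k(x,\cdot)$ are $\mathcal C^4$, with values in $E$ for $k\ge1$ and in $L^p(\mu)$ for $k=0$. Their derivatives of orders $0,\dots,4$ have norm $O((1+|x|)^{-\kappa})$ for some $\kappa>0$, and
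$$p>\max\Big\{6,\ d,\ \frac d\kappa,\ \frac1H,\ \frac1{1-H}\Big\},\qquad\Big(H_\star-\frac1p\Big)\Big(4-\frac dp\Big)>1. \tag{2.2}$$

Condition (2.2) holds for all large $p$. For the model with feedback we assume instead the following.

**Assumption 2.3.** The space $\mathcal Y$ is a compact connected manifold without boundary. The $F_k$ and $V_j$ are of class $\mathcal C_b^\infty$ on $\mathbb R^d\times\mathcal Y$, and $\mathcal L_x$ is elliptic uniformly in $(x,y)$. If $H\ge\frac12$, then $\bar F_k=0$ for $k\ge1$.

### 2.2 Examples

Let $H<\frac12$. By (2.1),
$$\|f_I\|_0^2\lesssim\iint_{I^2}|f(Y_t)-f(Y_s)|^2|t-s|^{2H-2}ds\,dt+\int_If(Y_s)^2\operatorname{dist}(s,\partial I)^{2H-1}ds.$$
Minkowski's inequality then gives, for any $\nu>\frac12-H$,
$$\|f\|_E\lesssim\|f\|_{L^p}+\sup_{0<t\le1}t^{-\nu}\|f(Y_t)-f(Y_0)\|_{L^p}. \tag{2.3}$$
This covers, for every $H<\frac12$, Lipschitz functions of diffusions on compact manifolds and of quasi-periodic motions. Finite-state Markov chains, which the continuity assumption of [HL22] excludes, are covered as well: if there are $n$ jumps in $[0,1]$, then $\|f_{[0,t]}\|_0\le(1+n)\|f\|_\infty t^H$.

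For $H>\frac12$, values $\gamma>\frac12$ allow for long-range dependent environments.

**Proposition 2.4.** *Let $H\in(\frac13,1)$. The hypotheses of [HL22, Sec. 2] imply Assumptions 2.1 and 2.2. Under them, components $f,g$ of the functions $F_k(x,\cdot)$, $k\ge1$, satisfy $\Sigma(f,g)=\frac12\Gamma(2H+1)\langle f,\mathcal L^{1-2H}g\rangle_\mu$.*

*Proof.* There $Y$ is a stationary Markov process with a unique invariant measure, so it is ergodic.

For $H<\frac12$, they assume that the right side of (2.3) is controlled with $\nu=H$, for some $p>\max\{4d,12/(3H-1)\}$, and that $\kappa>16d/p$. This implies (2.2), since $H-\frac1p>\frac13$ and $4-\frac dp>3$.

For $H\ge\frac12$ their coefficients lie in every $L^p$. For $H>\frac12$ they show in their Section 4.2 that the joint cumulants of $f(Y_{s_1}),\dots,f(Y_{s_n})$ decay exponentially in $\max|s_i-s_j|$. All cumulants of the centred variable $S_t(f)$ are thus $O(t)$, so we may take $\gamma=\frac12$ and any $p$.

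To compute $\Sigma$, put $C(t)=\langle f,P_tg\rangle_\mu$ and use the properties of $R_\delta$ listed in Section 3.1. For $H<\frac12$, the integral in (1.4) equals
$$\int_0^\infty R_\delta(t)\big((1-t/L)_+C(t)-C(0)\big)\,dt,$$
and $|C(t)-C(0)|\lesssim t^H\wedge1$. For $H>\frac12$, $C$ decays exponentially. In both cases dominated convergence and the identity $H(2H-1)\Gamma(2H-1)=\frac12\Gamma(2H+1)$ give the formula. For $H=\frac12$ the limit is $\frac12C(0)$. ∎

## 3 Smooth approximations and the rough driver

### 3.1 Preliminary results

The function $R_1$ is an even mollification of $\frac12(|t|^{2H})''$, and $R_\delta(t)=\delta^{2H-2}R_1(t/\delta)$. Hence
$$|R_\delta^{(j)}(t)|\lesssim(|t|+\delta)^{2H-2-j}\quad(j=0,1,2),\qquad\lim_{\delta\to0}R_\delta(t)=H(2H-1)|t|^{2H-2}\quad(t\ne0). \tag{3.1}$$
If $H<\frac12$, then $\int_0^\infty R_\delta=0$. If $H=\frac12$, then $R_1$ is a Schwartz function of integral one.

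For $H<\frac12$, define $\|u\|_\delta$ by replacing $|t-s|^{2H-2}$ with $(|t-s|+\delta)^{2H-2}$ in (2.1). Then
$$\|u\|_\delta\le\|u\|_0,\qquad\|u\|_\delta\lesssim\delta^{H-\frac12}\|u\|_{L^2}. \tag{3.2}$$
For $H\ge\frac12$, put $\|u\|_\delta=\|u\|_0$. The mean of a second iterated integral is given by
$$A_\delta(u,v)=\iint_{s<t}u(s)v(t)R_\delta(t-s)\,ds\,dt.$$

**Lemma 3.1.** *For compactly supported $u,v\in L^2$ one has $|A_\delta(u,v)|\lesssim\|u\|_\delta\|v\|_\delta$, and in particular $\mathbf E(\int u\,dB_1^\delta)^2\lesssim\|u\|_\delta^2$.*

*If $\|u\|_0$ and $\|v\|_0$ are finite, then $A_\delta(u,v)$ has a limit $A_0(u,v)$ as $\delta\to0$. Moreover $\int u\,dB^\delta\to\int u\,dB$ in $L^2$, and $2A_0(u,u)=\|u\|_0^2$.*

*Proof.* By Plancherel,
$$A_\delta(u,v)=\frac1{2\pi}\int\hat u\,\overline{\hat v}\,m_\delta\,d\omega,\qquad m_\delta(\omega)=\int_0^Ne^{-i\omega t}R_\delta(t)\,dt,$$
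where $N=\infty$ if $H\le\frac12$, and $N$ is the diameter of the union of the supports otherwise.

For $H<\frac12$ we may replace $e^{-i\omega t}$ by $e^{-i\omega t}-1$, so that (3.1) gives $|m_\delta(\omega)|\lesssim(|\omega|\wedge\delta^{-1})^{1-2H}$. The Fourier weight of $\|\cdot\|_\delta^2$ is a multiple of $\int(1-\cos\omega t)(|t|+\delta)^{2H-2}dt$. Restricting this integral to $t\ge\delta\vee|\omega|^{-1}$ bounds it below by a multiple of the same quantity.

For $H=\frac12$, $m_\delta$ is bounded. For $H>\frac12$, we split the integral at $t=N\wedge|\omega|^{-1}$ and integrate the second part by parts. This gives $|m_\delta(\omega)|\lesssim|\omega|^{1-2H}$ uniformly in $N$.

In all cases $m_\delta$ converges pointwise as $\delta\to0$, and $\hat\phi(\delta\omega)\to1$ boundedly. The remaining claims follow by dominated convergence. ∎

The next lemma bounds iterated integrals in terms of first-order quantities alone. Like [CQ02], it uses a dyadic decomposition. It does not require the integrators to be independent. We write $\mathcal P_N$ for the partition of an interval $I$ into $2^N$ equal parts.

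**Lemma 3.2.** *Let $\delta>0$, $\alpha_0>\frac14\vee(H-\frac12)$ and $n\in\{2,3\}$, with $n=2$ if $H>\frac12$. Let $w_1,\dots,w_n\in L^2(I)$ satisfy $\|w_i\mathbf 1_J\|_\delta\le|J|^{\alpha_0}$ for all intervals $J\subset I$. For indices $k_1,\dots,k_n$, set*
$$Z_J=\int_{t_1<\dots<t_n,\ t_i\in J}\ \prod_{i=1}^nw_i(t_i)\,dB^\delta_{k_i}(t_i).$$
*Then $|\mathbf EZ_I|\lesssim|I|^{n\alpha_0}$ and, for all $N\ge0$,*
$$\Big\|\sum_{J\in\mathcal P_N}(Z_J-\mathbf EZ_J)\Big\|_{L^2}\lesssim2^{-cN}|I|^{n\alpha_0}. \tag{3.3}$$

*Proof.* The mean vanishes for $n=3$ and is bounded by Lemma 3.1 for $n=2$.

Let $h_J^{1\cdots n}$ be the restriction of $w_1\otimes\dots\otimes w_n$ to the ordered simplex in $J^n$, and define $h^i_J$, $h_J^{12}$, $h_J^{23}$ likewise. We also write $\|\cdot\|_\delta$ for the Hilbert tensor powers of this norm. By Lemma 3.1, the component in the $n$th Wiener chaos of a multiple integral with kernel $h$ has $L^2$ norm $\lesssim\|h\|_\delta$.

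Let $J^-,J^+$ be the two halves of $J$ and put $g_J=h_J^{1\cdots n}-h_{J^-}^{1\cdots n}-h_{J^+}^{1\cdots n}$. Then
$$g_J=h^1_{J^-}\otimes h^2_{J^+}\quad(n=2),\qquad g_J=h^{12}_{J^-}\otimes h^3_{J^+}+h^1_{J^-}\otimes h^{23}_{J^+}\quad(n=3),$$
and
$$\sum_{J\in\mathcal P_N}h_J^{1\cdots n}=\sum_{j\ge N}\sum_{J\in\mathcal P_j}g_J. \tag{3.4}$$
The series converges in $L^2(I^n)$. Since $\delta>0$, it also converges for $\|\cdot\|_\delta$, and it may be contracted against $R_\delta$ term by term.

*The case $H\le\frac12$.* Let $u_J$ be functions supported in disjoint intervals $J$. At most two terms of $\sum_J(u_J(t)-u_J(s))$ are non-zero, so $\|\sum u_J\|_\delta^2\le2\sum\|u_J\|_\delta^2$. Taking tensor powers of this inequality between Hilbert norms yields
$$\Big\|\sum_Ju_J\Big\|_\delta^2\le2^l\sum_J\|u_J\|_\delta^2\qquad\text{for }u_J\in L^2(J^l). \tag{3.5}$$
For $n=2$, the $j$th term of (3.4) therefore has norm $\lesssim2^{j/2}(2^{-j}|I|)^{2\alpha_0}$. As $\alpha_0>\frac14$, this proves (3.3). It also shows that $\|h_J^{12}\|_\delta\lesssim|J|^{2\alpha_0}$ for every $J\subset I$.

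For $n=3$ we deduce that $\|g_J\|_\delta\lesssim|J|^{3\alpha_0}$, and (3.5) bounds the third chaos component in the same way. The first chaos component is a sum of Wiener integrals of the contractions of (3.4) against $R_\delta$.

Consider the term $h^{12}_{J^-}\otimes h^3_{J^+}$. Contracting its first two variables gives $A_\delta(h^1_{J^-},h^2_{J^-})\,h^3_{J^+}$. Each of the other two contractions applies the functional
$$u\mapsto A_\delta(u,h^3_{J^+})+A_\delta(h^3_{J^+},u),$$
whose norm is $\lesssim|J|^{\alpha_0}$, to one variable of $h^{12}_{J^-}$. The other term of $g_J$ is treated identically. Every contraction of $g_J$ is thus supported in $J$ and has norm $\lesssim|J|^{3\alpha_0}$, and we conclude by (3.5) with $l=1$.

*The case $H>\frac12$.* If $u$ and $v$ are supported in the $i$th and $i'$th intervals of a uniform partition, then
$$|\langle u,v\rangle_0|\lesssim(1+|i-i'|)^{2H-2}\|u\|_0\|v\|_0. \tag{3.6}$$
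This is a form of the local independence of fBm [NS09]. To prove it, we may assume by scaling that the intervals have length one, and by Cauchy–Schwarz that $|i-i'|\ge4$. For $u$ supported in $[i,i+1]$, a smooth cutoff and Plancherel give $|\int u\varphi|\lesssim\|u\|_0\|\varphi\|_{\mathcal C^1([i-1,i+2])}$. Applying this to $|t-s|^{2H-2}$ in each variable yields (3.6).

Using (3.6) in both tensor factors, we find
$$\Big\|\sum_{J\in\mathcal P_j}g_J\Big\|_0^2\lesssim(2^{-j}|I|)^{4\alpha_0}\,2^j\sum_{l=1}^{2^j}l^{4H-4}.$$
This decays geometrically in $j$ because $4\alpha_0>1\vee(4H-2)$. ∎

### 3.2 Construction of the rough driver

By (2.2), we can fix $\alpha<\alpha_0<H_\star-\frac1p$ and $\varrho\in(3,4-\frac dp)$ such that
$$\alpha\varrho>1,\qquad\alpha>H-\tfrac12,\qquad\text{and}\quad\alpha>\tfrac13\ \text{ if }H\ge\tfrac12.$$
In particular $\alpha>\frac14$. Put $n_\star=\lfloor1/\alpha\rfloor\in\{2,3\}$ and $b=\frac12-\frac1p$, so that $b>\alpha_0\vee\frac13$.

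Let $\mathcal B$ be the closure of $\mathcal C_c^\infty(\mathbb R^d,\mathbb R^d)$ in $\mathcal C_b^\varrho$, and let $\mathcal B_n$ be its $n$th injective tensor power. Fix $\kappa'\in(0,\kappa p-d)$. Let $\hat{\mathcal B}_n$ be the completion of $(\mathcal C_c^\infty)^{\otimes n}$ under
$$\|u\|^p_{\hat{\mathcal B}_n}=\sum_{|\ell_1|,\dots,|\ell_n|\le4}\int|D_{x_1}^{\ell_1}\cdots D_{x_n}^{\ell_n}u|^p\prod_{i=1}^n(1+|x_i|)^{\kappa'}dx_i.$$
The embedding $\hat{\mathcal B}_1\to\mathcal B$ is compact by the theorems of Morrey and Arzelà–Ascoli. The norm of $\hat{\mathcal B}_n$ dominates the injective norm on $\hat{\mathcal B}_1^{\otimes n}$, and injective tensor products of compact operators are compact. Hence $\hat{\mathcal B}_n\to\mathcal B_n$ is compact as well.

By Assumption 2.2 and Fubini's theorem, $y\mapsto F_k(\cdot,y)$ has a version in $L^p(\mu;\hat{\mathcal B}_1)$, which we use throughout. Define the absolutely continuous paths
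$$Z_t^{\varepsilon,\delta}=\varepsilon^{\frac12-H}\int_0^tF_k(\cdot,Y_{s/\varepsilon})\,dB_k^{\varepsilon\delta}(s),\qquad\bar Z_t^\varepsilon=\int_0^tF_0(\cdot,Y_{s/\varepsilon})\,ds.$$
Let $\mathbf Z^{\varepsilon,\delta}=(\mathbf Z^{\varepsilon,\delta;n})_{n\le n_\star}$ consist of the iterated integrals of $Z^{\varepsilon,\delta}$. It belongs to the Polish space $\mathscr C^\alpha$ of geometric $\alpha$-Hölder rough paths on $[0,T]$ with $n$th level in $\mathcal B_n$.

### 3.3 The main technical result

**Theorem 3.3.** *Under Assumptions 2.1 and 2.2, the following hold for almost every $Y$.*

1. *If $H>\frac14$, then for every $\varepsilon$, $\mathbf Z^{\varepsilon,\delta}$ converges in probability in $\mathscr C^\alpha$ as $\delta\to0$.*
2. *As $(\varepsilon,\delta)\to(0,0)$ through admissible pairs, $\mathbf Z^{\varepsilon,\delta}$ converges in law in $\mathscr C^\alpha$ to the rough path $\mathbf Z$ given by*
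$$\mathbf Z^1_{s,t}=W_t-W_s,\qquad\mathbf Z^2_{s,t}=\int_s^t(W_r-W_s)\otimes dW_r+(t-s)\Sigma. \tag{3.7}$$
*The integral is an Itô integral. If $n_\star=3$, the third level is the Lyons extension of the first two.*

*Proof of Theorem A.* Let $\mathrm{ev}(x)u=u(x)$. Then (1.2) reads $dX=\mathrm{ev}(X)\,d(Z^{\varepsilon,\delta}+\bar Z^\varepsilon)$, and $\mathrm{ev}\colon\mathbb R^d\to L(\mathcal B,\mathbb R^d)$ is of class $\mathcal C_b^\varrho$.

By Birkhoff's theorem in $\mathcal B$, almost surely $\bar Z_t^\varepsilon\to t\bar F_0$ for all $t$, and the derivative of $\bar Z^\varepsilon$ stays bounded in $L^p([0,T],\mathcal B)$. The convergence therefore holds in $\mathcal C^\eta$ for every $\eta<1-\frac1p$. We may choose $\eta$ with $\alpha+\eta>1$. The lift of $Z^{\varepsilon,\delta}+\bar Z^\varepsilon$ is then a continuous function of $(\mathbf Z^{\varepsilon,\delta},\bar Z^\varepsilon)$, the mixed integrals being Young integrals [LV06].

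Lyons' universal limit theorem [LCL07, Thm 5.3] states that an RDE with a $\mathcal C_b^\varrho$ coefficient, $\varrho>1/\alpha$, has a unique global solution which depends continuously on the data. The injective norms suffice here: since $\mathbb R^d$ is finite-dimensional, all multilinear maps built from $\mathrm{ev}$ and its derivatives are finite sums of products of bounded linear functionals on $\mathcal B$.

Both claims of Theorem A now follow from Theorem 3.3, with the limit described as the flow of the RDE driven by $\mathbf Z$ and $t\bar F_0$. The case $\delta=0$ is obtained by choosing $\delta=\delta(\varepsilon,Y)$ small enough.

We identify this RDE as in [HL22]. The rough path $\mathbf Z$ is Hölder continuous with an exponent larger than $\frac13$. Up to an error $O(|t-s|^{1+c})$, the increment $X^i_t-X^i_s$ of the solution is therefore
$$\mathbf Z^1_{s,t}(X_s)_i+(G_i+\bar F^i_0)(X_s)(t-s)+\sum_j\partial_{\bar x_j}\big(\mathbf Z^2_{s,t}-(t-s)\Sigma\big)_{ji}(X_s,X_s).$$
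The solution is adapted, so along a partition the last terms are martingale differences of variance $O(|t-s|^2)$. Summing and refining the partition gives (1.5). That equation has a unique flow, since $\Sigma$ and $\bar F_0$ have bounded derivatives up to order four [Kun90, Ch. 4]. ∎

## 4 Tightness of the rough driver

### 4.1 Almost additivity

Fix $\beta\in(0,(H\wedge\frac12)-\frac1p)$, to be specified in Lemma 4.3. Put $\bar\gamma=1$ if $H\le\frac12$, and fix $\bar\gamma\in(\gamma,\frac32-H)$ otherwise. The environment enters our bounds only through
$$M(f)=|f(Y_0)|+\sup_{t\ne0}\frac{|S_t(f)|}{|t|^{\bar\gamma}}+\sup_{J\subset[-1,1]}\frac{\|f_J\|_0}{|J|^\beta},\qquad M_r(f)=M(f)\circ\theta_r.$$

**Lemma 4.1.** *One has $\|M(f)\|_{L^p}\lesssim\|f\|_E$.*

*Proof.* The maximal ergodic theorem bounds $\sup_t|S_t/t|$ in $L^p$. This handles the second term, except for $|t|\ge1$ when $H>\frac12$. In that case $\|S_t-S_s\|_{L^p}\le\|f\|_E|t-s|^\gamma$ for all $s,t$, and $\gamma p>1$. Kolmogorov's criterion gives
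$$\Big\|\sup_{|t|\le2^j}|S_t|\Big\|_{L^p}\lesssim2^{j\gamma}\|f\|_E,$$
and we sum over $j\ge0$ using $\bar\gamma>\gamma$.

For the third term, we have $\|\,\|f_J\|_0\|_{L^p}\lesssim|J|^H\|f\|_E$ for $|J|\le2$. This follows from the definition of $E$ if $H<\frac12$, and from $\|f_J\|_0\lesssim|J|^{H-1/2}\|f_J\|_{L^2}$ otherwise. Kolmogorov's criterion for the Hilbert space valued process $t\mapsto f_{[-1,t]}$ bounds the supremum over intervals with dyadic endpoints. Fatou's lemma extends the bound to all intervals. ∎

For $f,g\in E$, $\delta\in[0,1]$ and $L\ge1$, set
$$A_I^\delta=A_\delta(f_I,g_I),\qquad A_I^{\delta,L}=\frac1L\int_{\mathbb R}A^\delta_{I\cap[r,r+L]}\,dr.$$

**Lemma 4.2.** *There is $\sigma<1$ such that, almost surely, for all bounded intervals $I$, all $\delta\in[0,1]$ and all $L\ge1$,*
$$|A_I^\delta-A_I^{\delta,L}|\lesssim L^{\sigma-1}\int_IM_r(f)M_r(g)\,dr. \tag{4.1}$$
*In particular,*
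$$\|f_I\|_0^2\lesssim\int_IM_r(f)^2\,dr\qquad\text{if }|I|\ge1. \tag{4.2}$$

*Proof.* By Lemma 3.1 it suffices to prove (4.1) for $\delta>0$. Put $\bar H=H$ if $H\ne\frac12$, and $\bar H=\frac14$ if $H=\frac12$. Then $|R_\delta^{(j)}(t)|\lesssim|t|^{2\bar H-2-j}$ for $\delta\le1$, and
$$\sigma:=2\bar\gamma+2\bar H-2\in(0,1).$$
Let $s,t\in[0,L]$, and write $U(u)=-S_{-u}(f)$ and $V(v)=S_v(g)$. Integrating by parts in both variables,
$$\begin{aligned}A^\delta_{[-s,t]}-A^\delta_{[-s,0]}-A^\delta_{[0,t]}&=\int_0^s\!\!\int_0^tR_\delta(u+v)\,dV(v)\,dU(u)\\&=U(s)V(t)R_\delta(s+t)-U(s)\int_0^tV(v)R_\delta'(s+v)\,dv\\&\quad-V(t)\int_0^sU(u)R_\delta'(u+t)\,du+\int_0^s\!\!\int_0^tU(u)V(v)R_\delta''(u+v)\,dv\,du.\end{aligned}$$
Since $|U(u)V(v)|\le M(f)M(g)(u+v)^{2\bar\gamma}$, each of the four terms is $\lesssim M(f)M(g)L^\sigma$. Next,
$$A_I^{\delta,2L}-A_I^{\delta,L}=\frac1{2L}\int_{\mathbb R}\big(A^\delta_{I\cap[r-L,r+L]}-A^\delta_{I\cap[r-L,r]}-A^\delta_{I\cap[r,r+L]}\big)\,dr.$$
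The integrand vanishes for $r\notin I$. For $r\in I$ it is $\lesssim M_r(f)M_r(g)L^\sigma$, by the previous bound shifted by $r$. Finally, $A_I^{\delta,L}$ is obtained from $A_I^\delta$ by multiplying the kernel by $(1-|t-s|/L)_+$, so it tends to $A_I^\delta$ as $L\to\infty$. Summing over the scales $L,2L,4L,\dots$ proves (4.1).

For (4.2), take $g=f$, $\delta=0$ and $L=1$. If $[r,r+1]$ meets $I$, then one of its endpoints $r'$ lies in $I$, and $2A^0_{I\cap[r,r+1]}\le M_{r'}(f)^2$. ∎

### 4.2 Moment bounds

Write $w_f^\varepsilon(t)=\varepsilon^{1/2-H}f(Y_{t/\varepsilon})$ and $\Lambda_\varepsilon(f)^p=\varepsilon\int_0^{T/\varepsilon}M_r(f)^p\,dr$.

**Lemma 4.3.** *For a suitable $\beta$, all admissible $(\varepsilon,\delta)$ and all intervals $J\subset[0,T]$,*
$$\|w_f^\varepsilon\mathbf 1_J\|_{\varepsilon\delta}\lesssim\Lambda_\varepsilon(f)\big(|J|^b+\varepsilon^c|J|^{\alpha_0}\big).$$

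*Proof.* Let $I=J/\varepsilon$ and $\tau=|I|$. By scaling, the left side equals $\sqrt\varepsilon\|f_I\|_\delta$. Hölder's inequality gives
$$\Big(\varepsilon\int_IM_r(f)^2dr\Big)^{1/2}\le\Lambda_\varepsilon(f)\,\varepsilon^b\tau^b. \tag{4.3}$$
Together with (4.2), this settles the case $\tau\ge1$.

Let $\tau<1$. Then $\|f_I\|_0\le\tau^\beta M_r(f)$ for all $r$ in a unit subinterval of $[0,T/\varepsilon]$ containing $I$. Hence $\sqrt\varepsilon\|f_I\|_\delta\le\Lambda_\varepsilon(f)\varepsilon^b\tau^\beta$. If $H>\frac14$, we choose $\beta=\alpha_0$ and are done, since $b>\alpha_0$.

If $H\le\frac14$, then (3.2) and (4.3) also give the bound $\Lambda_\varepsilon(f)\varepsilon^b\delta^{H-1/2}\tau^b$. We have $\delta^{H-1/2}\le\delta^{\beta-b}$ and $\beta<\alpha_0<b$. Interpolating between the two bounds and using $\delta\ge\varepsilon^a$,
$$\sqrt\varepsilon\|f_I\|_\delta\lesssim\Lambda_\varepsilon(f)\,\varepsilon^b\delta^{\beta-\alpha_0}\tau^{\alpha_0}\le\Lambda_\varepsilon(f)\,\varepsilon^{b+a\beta-(1+a)\alpha_0}|J|^{\alpha_0}.$$
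As $\beta\uparrow H-\frac1p$, the exponent of $\varepsilon$ tends to $(1+a)(H_\star-\frac1p-\alpha_0)$, which is positive. ∎

**Proposition 4.4.** *There is an almost surely finite $\Lambda=\Lambda(Y)$ such that, for $q\ge p$, $n\le n_\star$, admissible $(\varepsilon,\delta)$ and $I\subset[0,T]$,*
$$\big(\mathbf E_B\|\mathbf Z_I^{\varepsilon,\delta;n}\|^q_{\hat{\mathcal B}_n}\big)^{1/q}\lesssim\Lambda^n\big(|I|^b+\varepsilon^c|I|^{\alpha_0}\big)^n. \tag{4.4}$$
*Consequently, for almost every $Y$, the laws of these $\mathbf Z^{\varepsilon,\delta}$ are tight in $\mathscr C^\alpha$.*

*Proof.* A component of $D_{x_1}^{\ell_1}\cdots D_{x_n}^{\ell_n}\mathbf Z_I^{\varepsilon,\delta;n}$ is a finite sum of iterated integrals against $B^{\varepsilon\delta}$. Their integrands are $w^\varepsilon_{f_i}$, where $f_i$ is a component of $D^{\ell_i}F_{k_i}(x_i,\cdot)$. For $J\subset I$, Lemma 4.3 gives
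$$\|w_{f_i}^\varepsilon\mathbf 1_J\|_{\varepsilon\delta}\lesssim\Lambda_\varepsilon(f_i)\big(|I|^{b-\alpha_0}+\varepsilon^c\big)|J|^{\alpha_0}.$$
We apply Lemma 3.1 if $n=1$ and Lemma 3.2 with $N=0$ otherwise. By the equivalence of moments for Gaussian polynomials of bounded degree, each iterated integral has $L^q$ norm
$$\lesssim\big(|I|^b+\varepsilon^c|I|^{\alpha_0}\big)^n\prod_i\Lambda_\varepsilon(f_i). \tag{4.5}$$
Minkowski's integral inequality now gives (4.4), with
$$\Lambda^p=\sup_{\varepsilon\le1}\ \varepsilon\int_0^{T/\varepsilon}\mathbf M\circ\theta_r\,dr,\qquad\mathbf M=\sum_{i,\ k\ge1,\ |\ell|\le4}\int M\big(D^\ell F_k^i(x,\cdot)\big)^p(1+|x|)^{\kappa'}dx.$$
By Lemma 4.1 and the choice of $\kappa'$, $\mathbf M$ is integrable. Birkhoff's theorem therefore shows that $\Lambda<\infty$ almost surely.

Let $\alpha'\in(\alpha,\alpha_0)$. By (4.4) and Kolmogorov's criterion for rough paths, the $\alpha'$-Hölder norms of the $\mathbf Z^{\varepsilon,\delta}$, measured in the spaces $\hat{\mathcal B}_n$, have uniformly bounded moments. Sets on which these norms are bounded are relatively compact in $\mathscr C^\alpha$, by the compactness of $\hat{\mathcal B}_n\to\mathcal B_n$, Arzelà–Ascoli and interpolation. ∎

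*Proof of Theorem 3.3, part 1.* Fix $\varepsilon$ and consider the scalar iterated integrals of the previous proof. Those of order one converge in $L^2$ as $\delta\to0$, by Lemma 3.1.

For orders two and three, Chen's relation shows that $Z_I-\sum_{J\in\mathcal P_N}Z_J$ is a polynomial in iterated integrals of lower order. It therefore converges, by induction and the equivalence of moments. The means $\mathbf E_BZ_J$ converge by Lemma 3.1. By (3.3), what remains is $O(2^{-cN})$ uniformly in $\delta$. Hence $Z_I$ converges in every $L^q$.

By (4.5) and dominated convergence in $(x_1,\dots,x_n)$, the variable $\mathbf Z_I^{\varepsilon,\delta;n}$ converges in $L^p$ with values in $\hat{\mathcal B}_n$, for each $I$. The uniform $\alpha'$-Hölder bounds upgrade this to convergence in probability in $\mathscr C^\alpha$. ∎

## 5 Identification of the limit

### 5.1 A law of large numbers

**Proposition 5.1.** *For $f,g\in E$, the limit (1.4) exists and $|\Sigma(f,g)|\lesssim\|f\|_E\|g\|_E$. Almost surely, for every interval $I\subset[0,T]$,*
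$$\lim_{(\varepsilon,\delta)\to(0,0)}\varepsilon A^\delta_{I/\varepsilon}=|I|\,\Sigma(f,g).$$

*Proof.* Fix $L\ge1$. By Lemmas 3.1 and 4.1, there is an integrable $K_L$ with $|A_J^\delta|\le K_L$ for all $J\subset[0,L]$ and $\delta\in[0,1]$. The integral in (1.4) equals $L^{-1}\mathbf EA^\delta_{[0,L]}$. It therefore converges, as $\delta\to0$, to $\Sigma_L:=L^{-1}\mathbf EA^0_{[0,L]}$.

Write $I/\varepsilon=[u,v]$, and suppose that $v-u\ge L$. Then
$$\Big|A^{\delta,L}_{[u,v]}-\frac1L\int_u^vA^\delta_{[0,L]}\circ\theta_r\,dr\Big|\le\frac2L\int_{[u-L,u]\cup[v-L,v]}K_L\circ\theta_r\,dr,$$
and the right side is $o(1/\varepsilon)$ by Birkhoff's theorem.

We apply Birkhoff's theorem also to $A^0_{[0,L]}$, to $M(f)M(g)$, and to $\sup_{\delta\le1/j}|A^\delta_{[0,L]}-A^0_{[0,L]}|$ for $j\in\mathbb N$. The expectation of the last variable tends to zero as $j\to\infty$. Together with (4.1), this gives almost surely
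$$\limsup_{(\varepsilon,\delta)\to(0,0)}\big|\varepsilon A^\delta_{I/\varepsilon}-|I|\Sigma_L\big|\lesssim L^{\sigma-1}|I|\,\|f\|_E\|g\|_E.$$
Comparing two values of $L$ shows that $|\Sigma_L-\Sigma_{L'}|\lesssim(L\wedge L')^{\sigma-1}\|f\|_E\|g\|_E$. Since also $|\Sigma_1|\lesssim\|f\|_E\|g\|_E$, all the claims follow by letting $L\to\infty$. ∎

### 5.2 Convergence of the iterated integrals

*Proof of Theorem 3.3, part 2.* Fix a realisation of $Y$ for which Proposition 4.4 holds, and for which Proposition 5.1 holds for all pairs among the functions $F_k^i(x,\cdot)$ with $k\ge1$ and $x\in\mathbb Q^d$. Let $\mathbf Z$ be a limit point in law along an admissible sequence tending to $(0,0)$. It suffices to identify $\mathbf Z$ at rational points $x,\bar x$.

*First level.* By scaling, $\mathbf E_B\mathbf Z_I^{\varepsilon,\delta;2}(x,\bar x)_{ij}$ is the sum over $k$ of $\varepsilon A^\delta_{I/\varepsilon}$, taken with $f=F_k^i(x,\cdot)$ and $g=F_k^j(\bar x,\cdot)$. Hence
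$$\mathbf E_B\mathbf Z_I^{\varepsilon,\delta;2}(x,\bar x)\to|I|\,\Sigma(x,\bar x). \tag{5.1}$$
Every geometric rough path satisfies
$$\mathbf Z^1_I(x)\otimes\mathbf Z^1_I(\bar x)=\mathbf Z^2_I(x,\bar x)+\mathbf Z^2_I(\bar x,x)^\top,\qquad\mathbf Z^1_{s,u}\otimes\mathbf Z^1_{u,t}=\mathbf Z^2_{s,t}-\mathbf Z^2_{s,u}-\mathbf Z^2_{u,t}.$$
Apply these identities to $\mathbf Z^{\varepsilon,\delta}$ and take expectations. By (5.1), the covariances of the centred Gaussian process $Z^{\varepsilon,\delta}$ converge to those of $W$. Thus $\mathbf Z^1$ consists of the increments of such a field $W$.

*Second level.* By Chen's relation,
$$\mathbf Z_I^{\varepsilon,\delta;2}-\sum_{J<J'}Z_J^{\varepsilon,\delta}\otimes Z_{J'}^{\varepsilon,\delta}=\sum_J\mathbf Z_J^{\varepsilon,\delta;2},$$
where $J,J'$ range over $\mathcal P_N$. We use (3.3) with Lemma 4.3, then (5.1) and Fatou's lemma, to obtain
$$\Big\|\mathbf Z_I^2(x,\bar x)-\sum_{J<J'}W_J(x)\otimes W_{J'}(\bar x)-|I|\,\Sigma(x,\bar x)\Big\|_{L^2}\le C(Y,x,\bar x)\,2^{-cN}.$$
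The double sum converges to the Itô integral as $N\to\infty$, which proves (3.7).

*Third level.* Letting $\varepsilon\to0$ in (4.4) bounds all $L^q$ norms of $\|\mathbf Z_I^n\|_{\mathcal B_n}$ by multiples of $|I|^{nb}$. Since $b>\frac13$, the rough path $\mathbf Z$ is Hölder continuous with an exponent larger than $\frac13$. By the uniqueness part of Lyons' extension theorem [LCL07, Thm 3.7], its third level is determined by the first two. The limit point is therefore unique in law. ∎

## 6 The case with feedback

In this section $H\in(\frac14,1)$, Assumption 2.3 is in force, and $\lambda=\sqrt\varepsilon$. On functions of $z=(x,y)$ we define
$$P_t=e^{-t\mathcal L_x},\qquad\Pi g(x)=\int g(x,y)\,\mu_x(dy),\qquad Q_t=P_t-\Pi,\qquad\mathcal F_k=F_k\cdot\nabla_x.$$
By Lemma A.1, $\Pi$ preserves $\mathcal C_b^\infty$, and $Q_tg$ decays exponentially together with all its derivatives.

We call a linear operator $K$ on $\mathcal C_b^\infty$, depending on the increments of $B$, *tame* if for each $r$ there are an integer $r'$ and a random variable $\Xi$ with finite moments of all orders such that
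$$\|Kg\|_{\mathcal C^r}\le\Xi\,\|g\|_{\mathcal C^{r'}}\qquad\text{for all }g.$$
Compositions of tame operators are tame. We write $O(\lambda^j)$ for $\lambda^j$ times a tame operator for which $r'$ and $\Xi$ do not depend on $\lambda\in[0,1]$.

For a random operator or variable, a subscript $n$ means that $B$ is replaced by $B(n+\cdot)-B(n)$. This shift is mixing. Hence, with $N=\lceil T/\varepsilon\rceil$, almost surely
$$\sup_{\varepsilon\le1}\ \varepsilon\sum_{n\le N}\Xi_n<\infty,\qquad\lim_{\varepsilon\to0}\lambda\max_{n\le N}\Xi_n=0. \tag{6.1}$$

### 6.1 Expansion over one unit of time

We embed $\mathcal Y$ in a Euclidean space and extend the coefficients to $\mathcal C_b^\infty$ functions. We use three known facts.

**(a)** [FV10, Ch. 11] Consider an RDE with $\mathcal C_b^\infty$ vector fields whose driver has $\mathfrak p$-variation at most one. Each derivative of its flow is bounded by a constant depending only on the order, on $\mathfrak p$ and on the vector fields. A drift acting for a time at most one may be included.

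**(b)** [FV10, Ch. 15] A continuous centred Gaussian process with independent components, whose covariance has finite $\rho$-variation for some $\rho<2$, has a canonical lift for $\mathfrak p>2\rho$. The norm of the lift has moments of all orders. The lifts converge in probability if the processes converge in $L^2$, uniformly in time, with joint covariances bounded in $\rho$-variation.

**(c)** [CLL13], [FR13, Sec. 3] Suppose in addition that the Cameron–Martin space embeds into the paths of finite $\mathfrak q$-variation, with $1/\mathfrak p+1/\mathfrak q>1$. Then $[0,1]$ can be cut into $\mathcal N$ intervals on which the lift has $\mathfrak p$-variation at most one, where $\mathbf P(\mathcal N>n)\le C\exp(-cn^{2/\mathfrak q})$. The constants depend only on the exponents, the $\rho$-variation and the norm of the embedding.

For $H>\frac14$, these facts apply to $(B,\hat W)$ with some $\mathfrak q<2$; see [FR13, Sec. 3]. Since $B^\delta$ is an average of translates of $B$, they apply to $(B^\delta,\hat W)$ uniformly in $\delta\le1$.

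Given $B$, the solution $z_n=(x_n,y_n)$ of (1.3) at integer times is a Markov chain. Its transition operators are the shifts $U_n$ of
$$Ug(z)=\mathbf E_{\hat W}\big(g(z_1)\mid z_0=z\big).$$
Let $\bar\psi_{s,t}$ be the flow of the averaged equation $dx=\lambda\bar F_k(x)\,dB_k$, and put $\bar Ug=g\circ\bar\psi_{0,1}$. For $H\ge\frac12$ this flow is the identity.

**Lemma 6.1.** *There are tame operators $U',U'',\bar U',\bar U''$, which do not enlarge supports in $x$, such that*
$$U=P_1+\lambda U'+\lambda^2U''+O(\lambda^3),\qquad\bar U=1+\lambda\bar U'+\lambda^2\bar U''+O(\lambda^3). \tag{6.2}$$
*When $B$ is replaced by $B^\delta$, they are given by*
$$\begin{aligned}U'&=\int_0^1P_s\mathcal F_kP_{1-s}\,dB_k^\delta(s),\qquad\bar U'=\int_0^1\Pi\mathcal F_k\,dB_k^\delta(s),\\U''&=\iint_{0<s<t<1}P_s\mathcal F_kP_{t-s}\mathcal F_lP_{1-t}\,dB_k^\delta(s)\,dB_l^\delta(t)+\int_0^1P_s\mathcal F_0P_{1-s}\,ds,\\\bar U''&=\iint_{0<s<t<1}\Pi\mathcal F_k\Pi\mathcal F_l\,dB_k^\delta(s)\,dB_l^\delta(t).\end{aligned} \tag{6.3}$$
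*The corresponding variables $\Xi$ have moments bounded uniformly in $\delta$. Applied to a fixed $g$ at a fixed $z$, the operators (6.3) converge in $L^1$, as $\delta\to0$, to those in (6.2). Finally,*
$$\sup_{z_0}\ \mathbf E_{\hat W}\sup_{t\le1}|x_t-x_0|^4\le\lambda^4\,\Xi. \tag{6.4}$$

*Proof.* Regard $\lambda$ as an additional coordinate which is constant in time, and cut off the coefficients for $|\lambda|\ge2$. By (a) and the chain rule, the derivatives of $z_t$ with respect to $(\lambda,z_0)$ of orders $1,\dots,r$ are bounded by $C_r^{\mathcal N}$, uniformly in $t\le1$, $\lambda$ and $z_0$. By (c), this bound has moments of all orders, uniformly in $\delta$.

Taylor's formula in $\lambda$ now gives the expansion of $U$. Since $x$ does not move when $\lambda=0$, we also obtain (6.4) and the statement about supports.

For $\delta>0$, conditionally on $B$, the system (1.3) is an ordinary SDE. By Itô's formula, its transition operators satisfy
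$$U_{0,t}=P_t+\int_0^tU_{0,s}\big(\lambda\dot B_k^\delta(s)\mathcal F_k+\lambda^2\mathcal F_0\big)P_{t-s}\,ds.$$
Iterating this identity gives the formulas for $U'$ and $U''$.

By (b) and the continuity of RDE solutions, $Ug(z)$ converges in $L^1$ as $\delta\to0$, for each $\lambda$. The remainder in (6.2) is of order $\lambda^3$ in $L^1$, uniformly in $\delta$. Using the expansion at $\lambda$ and $2\lambda$ and then letting $\lambda\to0$, we see that both coefficients converge.

The argument for $\bar U$ is the same, since $\bar F_k\cdot\nabla=\Pi\mathcal F_k$ on functions of $x$. ∎

The integrands in the formulas for $U'$ and $\bar U'$ are smooth in $s$. After an integration by parts, these two formulas therefore hold for $\delta=0$ as well. By separability, they hold almost surely for all compactly supported $g$ simultaneously.

### 6.2 Correctors

On functions of $x$, define
$$\chi=\int_0^\infty Q_t\mathcal F_k\,dB_k(t):=\int_0^\infty\big(B_k(t)-B_k(0)\big)\,Q_t\mathcal L_x\mathcal F_k\,dt.$$
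This operator is tame by Lemma A.1, and $\Pi\chi=0$. For $g\in\mathcal C_c^\infty(\mathbb R^d)$ we have $P_tg=g$, and so
$$U'g+P_1\chi_1g=\int_0^1P_t\mathcal F_kg\,dB_k(t)+\int_1^\infty Q_t\mathcal F_kg\,dB_k(t)=\bar U'g+\chi g. \tag{6.5}$$
This identity will cancel the terms of order $\lambda$. The terms of order $\lambda^2$ and their corrector are described by the tame operators
$$K=U''+U'\chi_1-\bar U''-\chi\bar U',\qquad\zeta=\sum_{j\ge0}Q_jK_j.$$
They satisfy
$$\zeta-P_1\zeta_1=(1-\Pi)K. \tag{6.6}$$

**Lemma 6.2.** *For $g\in\mathcal C_c^\infty(\mathbb R^d)$ one has $\mathbf E\,\Pi Kg=\mathcal Ag$.*

*Proof.* First replace $B$ by $B^\delta$. From (6.3) and $\Pi P_s=\Pi$ we get
$$\begin{aligned}\mathbf E\,\Pi(U''-\bar U'')g&=\int_0^1\!\!\int_s^1R_\delta(t-s)\,\Pi\mathcal F_kQ_{t-s}\mathcal F_kg\,dt\,ds+\Pi\mathcal F_0g,\\\mathbf E\,\Pi U'\chi_1g&=\int_0^1\!\!\int_1^\infty R_\delta(t-s)\,\Pi\mathcal F_kQ_{t-s}\mathcal F_kg\,dt\,ds.\end{aligned}$$
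Since $\Pi\chi=0$, it follows that
$$\mathbf E\,\Pi Kg=\int_0^\infty R_\delta(t)\,\Pi\mathcal F_kQ_t\mathcal F_kg\,dt+\bar F_0\cdot\nabla g.$$
As $\delta\to0$, the left side converges to its counterpart for $B$. This follows from Lemma 6.1 for $U''$ and $\bar U''$, and from the explicit formulas for $U'$ and $\chi$.

On the right side, for $H<\frac12$, the identity $\int_0^\infty R_\delta=0$ lets us replace $Q_t$ by $Q_t-Q_0=P_t-1$. We have $\|(P_t-1)\mathcal F_kg\|_{\mathcal C^1}\lesssim t\wedge1$. For $H\ge\frac12$, the function $Q_t\mathcal F_kg=P_t\mathcal F_kg$ decays exponentially. By (3.1) and dominated convergence, the limit is (1.6) if $H\ne\frac12$. If $H=\frac12$ the same holds, because $R_\delta\mathbf 1_{t>0}$ tends to half a Dirac mass. ∎

**Proposition 6.3.** *Let $g\in\mathcal C_c^\infty(\mathbb R^d)$. For almost every $B$, there are bounded functions $\Phi_0,\dots,\Phi_N$ on $\mathbb R^d\times\mathcal Y$, depending on $\varepsilon$, such that as $\varepsilon\to0$*
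$$\max_{n\le N}\|\Phi_n-g\|_\infty\to0,\qquad\sum_{n<N}\|U_n\Phi_{n+1}-\Phi_n-\varepsilon\,\Pi K_ng\|_\infty\to0.$$

*Proof.* We absorb the non-centred part of $F$ by transporting $g$ along the averaged flow. Put $g_n=g\circ\bar\psi_{n,N}$, so that $g_n=\bar U_ng_{n+1}$. We claim that, for every $r$,
$$\max_{n\le N}\|g_n-g\|_{\mathcal C^r}\to0. \tag{6.7}$$
For $H\ge\frac12$ there is nothing to prove. For $H<\frac12$, let $v(L)$ be the homogeneous $\mathfrak p$-variation norm of the lift of $B$ on $[0,L]$. It is increasing in $L$ and has the law of $L^Hv(1)$. The Borel–Cantelli lemma along $L=2^j$ gives $\lambda v(N)\to0$ almost surely.

After a dilation, $\bar\psi_{n,N}$ is driven by a rough path of norm at most one, with $\lambda v(N)$ in place of $\lambda$. Applying (a) with this parameter as an extra coordinate gives $\|\bar\psi_{n,N}-\mathrm{id}\|_{\mathcal C^r}\lesssim\lambda v(N)$ for small $\varepsilon$. This proves (6.7).

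Now set
$$\Phi_n=g_n+\lambda\chi_ng_n+\lambda^2\zeta_ng.$$
The first claim follows from (6.1) and (6.7). For the second, (6.2) gives
$$\begin{aligned}U_n(1+\lambda\chi_{n+1})g_{n+1}&=\big(1+\lambda(U_n'+P_1\chi_{n+1})+\lambda^2(U_n''+U_n'\chi_{n+1})+O(\lambda^3)\big)g_{n+1},\\(1+\lambda\chi_n)g_n&=\big(1+\lambda(\bar U_n'+\chi_n)+\lambda^2(\bar U_n''+\chi_n\bar U_n')+O(\lambda^3)\big)g_{n+1}.\end{aligned}$$
By (6.5), the difference of these two lines is $(\lambda^2K_n+O(\lambda^3))g_{n+1}$. By (6.6),
$$U_n\zeta_{n+1}-\zeta_n=-(1-\Pi)K_n+O(\lambda).$$
All remainders at step $n$ are shifts of those at step $0$. Hence, for some $r$ and $\Xi$,
$$\|U_n\Phi_{n+1}-\Phi_n-\varepsilon\,\Pi K_ng\|_\infty\le\varepsilon\,\Xi_n\big(\|g_{n+1}-g\|_{\mathcal C^r}+\lambda\|g\|_{\mathcal C^r}\big).$$
We sum over $n$ and conclude by (6.1) and (6.7). ∎

### 6.3 The martingale problem

*Proof of Theorem B.* Fix a typical realisation of $B$. By (6.4) and (6.1),
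$$\Delta_\varepsilon:=\max_{n<N}\ \sup_{t\in[n,n+1]}|x_t-x_n|\quad\text{satisfies}\quad\mathbf E_{\hat W}\Delta_\varepsilon^4\le\varepsilon^2\sum_{n<N}\Xi_n\to0. \tag{6.8}$$
It therefore suffices to study $\tilde X^\varepsilon_t=x_{\lfloor t/\varepsilon\rfloor}$.

Let $g\in\mathcal C_c^\infty(\mathbb R^d)$ and put $h_n=\Pi K_ng-\mathcal Ag$. By Lemma 6.2, this is a centred, stationary, mixing sequence in the separable Banach space $\mathcal C_0(\mathbb R^d)$. Cut $\{0,\dots,N\}$ into blocks of length $L$ and freeze $x$ on each block. This gives
$$\max_{n\le N}\Big|\varepsilon\sum_{j<n}h_j(x_j)\Big|\le\varepsilon\sum_{i\le N/L}\Big\|\sum_{j=iL}^{iL+L-1}h_j\Big\|_\infty+L\Delta_\varepsilon\,\varepsilon\sum_{j\le N}\|h_j\|_{\mathcal C^1}+\varepsilon L\max_{j\le N}\|h_j\|_\infty.$$
The last two terms tend to zero in $L^1(\mathbf P_{\hat W})$, by (6.1) and (6.8). The first converges to $T\,\mathbf E\|L^{-1}\sum_{j<L}h_j\|_\infty$. This vanishes as $L\to\infty$, by the mean ergodic theorem. The left side thus tends to zero in $L^1(\mathbf P_{\hat W})$.

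By the Markov property,
$$\Phi_n(z_n)-\sum_{j<n}(U_j\Phi_{j+1}-\Phi_j)(z_j)$$
is a martingale under $\mathbf P_{\hat W}$. With Proposition 6.3 we conclude that
$$g(\tilde X_t^\varepsilon)-\int_0^t\mathcal Ag(\tilde X_s^\varepsilon)\,ds \tag{6.9}$$
differs from a martingale by a process whose supremum over $[0,T]$ tends to zero in $L^1(\mathbf P_{\hat W})$.

The operator $\mathcal A$ is a second-order differential operator with $\mathcal C_b^\infty$ coefficients. Using a countable family of functions $g$ that is dense for the $\mathcal C^2$ norm, we obtain a single null set of realisations of $B$ that serves for all $g$ and all initial conditions.

By [EK86, Thms 3.9.1 and 3.9.4], the approximate martingale property (6.9) implies that $\tilde X^\varepsilon$ is tight in the Skorokhod space over the one-point compactification of $\mathbb R^d$. Every limit point is continuous by (6.8), and it solves the martingale problem for $\mathcal A$ on $\mathcal C_c^\infty$.

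If $g$ is a smooth cutoff at radius $R$, then $\|\mathcal Ag\|_\infty\lesssim1/R$. By optional stopping, the limit therefore never reaches infinity.

The martingale problem thus has a solution from every starting point, which forces the diffusion matrix of $\mathcal A$ to be non-negative. Being of class $\mathcal C_b^2$, this matrix has a Lipschitz square root, so the martingale problem is well posed [SV79, Thms 5.2.3 and 6.3.4]. This identifies the limit, and (6.8) gives convergence in $\mathcal C([0,T],\mathbb R^d)$. The annealed statement follows by dominated convergence. ∎

## Appendix A Bounds on the frozen semigroup

Estimates of the following kind are standard; compare [HL20, Sec. 4.4].

**Lemma A.1.** *Under Assumption 2.3, for each $r$ there are $r'$ and $c>0$ such that*
$$\|\Pi g\|_{\mathcal C^r}\lesssim\|g\|_{\mathcal C^{r'}},\qquad\|Q_tg\|_{\mathcal C^r}\lesssim e^{-ct}\|g\|_{\mathcal C^{r'}},$$
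*where the norms are taken on $\mathbb R^d\times\mathcal Y$.*

*Proof.* First fix $x$. By parabolic regularity, $P_t$ is bounded on $\mathcal C^r(\mathcal Y)$ for $t\le1$, and $P_1$ maps $L^\infty$ boundedly into $\mathcal C^r(\mathcal Y)$. The kernel of $P_1$ is bounded below, so Doeblin's argument gives exponential decay of $Q_t$ on $L^\infty$, and hence on $\mathcal C^r(\mathcal Y)$. All constants are uniform in $x$.

Let $\partial$ be a derivative in $x$. Duhamel's formula gives $\partial P_t=-\int_0^tP_{t-s}(\partial\mathcal L)P_s\,ds$. Since $\partial\mathcal L$ annihilates functions that are constant in $y$, we may replace $P_s$ by $Q_s$. Letting $t\to\infty$ and subtracting, we obtain
$$\partial\Pi=-\int_0^\infty\Pi(\partial\mathcal L)Q_s\,ds,\qquad\partial Q_t=-\int_0^tQ_{t-s}(\partial\mathcal L)Q_s\,ds+\int_t^\infty\Pi(\partial\mathcal L)Q_s\,ds.$$
The claim follows by induction on the number of $x$-derivatives. Each step costs finitely many $y$-derivatives and decreases $c$. ∎
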